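\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}{Lemma}
 \newtheorem{prop}{Proposition}
\theoremstyle{definition}
 \newtheorem{ex}{Example}

\begin{document}

\title{Closed $3$-manifolds with $2$-stratifold spines: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil determined the closed $3$-manifolds that admit a $2$-stratifold spine. We give a short cut-and-paste proof of their theorem, which needs neither group theory nor geometrization.\footnote{AMS classification numbers: 57K30, 57K20}
\end{abstract}

\section{Introduction}

A $2$-{\it stratifold} is a compact connected polyhedron that is a surface without boundary except along finitely many disjoint circles, the {\it branch curves}. Near a point of a branch curve it consists of $d\geq 3$ half-planes, or {\it sheets}, with a common edge. There may be no branch curves; for instance $P^2$ is a $2$-stratifold, and it is a spine of $P^3$. One can then ask:

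\medskip
Question. What are the closed $3$-manifolds that admit a $2$-stratifold spine?
\medskip

G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil \cite{GGH} showed that they are the connected sums of lens spaces, $S^2$-bundles over $S^1$ and copies of $P^2{\times}S^1$. They first find the closed $3$-manifold groups that are $2$-stratifold groups, using graphs of groups, $F$-groups, group homology, the prime decomposition, and theorems of Scott, Milnor and Swarup. To recover the manifold from its group one then needs Perelman's work, including the Poincar\'e conjecture. They exclude $S^3$ by an earlier theorem of theirs, that no $2$-stratifold is contractible.

We argue directly in the manifold. The exterior of a spine is a ball, so the curves on its boundary that run alongside the branch curves bound disjoint disks. These disks extend to spheres and projective planes that cut the manifold into punctured copies of $S^3$, lens spaces and $P^2{\times}I$. The list follows at once, and a count of the pieces excludes $S^3$.

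Several ingredients have precedents. When $d=3$ on every branch curve, the manifold has complexity zero in Matveev's sense, and the closed $P^2$-irreducible manifolds of complexity zero are $S^3$, $P^3$ and $L(3,1)$ (\cite{Ma1}, \cite{MP}). Lens space summands are split off, as here, by adding a $2$-handle to a solid torus in the study of unions of three handlebodies; see \cite[Section 4]{IO}, which builds on \cite{G}. In the orientable case, $I$-bundles with planar horizontal boundary are capped off to give $S^3$ or $P^3$ when one cuts along normal spheres; see \cite{B}. We use none of these results. The spines in section 5 are those of \cite{GGH}, although we obtain the $S^2$-bundles and the connected sums from a single construction.

Necessity is proved in Theorem \ref{nec}, and the full classification is Theorem \ref{mainthm}. The statement about groups in \cite{GGH} (Theorem 1 of the arXiv version, whose proof we described above) is bypassed: it is neither used nor reproved.

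\section{Embedded $2$-stratifolds and their graphs.}

We work in the PL category. Closed manifolds are connected and need not be orientable. A {\it lens space} is an $L(p,q)$ with $p\geq 2$, so $P^3$ is one and $S^3$ is not. A connected sum has at least one summand.

The {\it exterior} of a subpolyhedron $X$ of a closed $3$-manifold $M$ is the closure of the complement of a regular neighborhood of $X$. One calls $X$ a {\it spine} if $M$ minus the interior of a ball collapses to $X$. The standard equivalent forms of this definition are that the exterior is a ball, and that $M-X$ is an open ball (\cite[Section 1.1]{Ma2}).

A {\it punctured} $Q$ is the $3$-manifold $Q$ minus the interiors of finitely many (possibly no) disjoint balls in $\operatorname{Int}Q$. Besides regular neighborhoods and the classification of surfaces, we use three standard facts.

\begin{itemize}
\item[(A)] Attaching a $2$-handle to $Q$ along a curve that bounds a disk in $\partial Q$ gives a punctured $Q$.
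\item[(B)] Every homeomorphism of $P^2$ is isotopic to the identity \cite{E}. Hence the only $P^2$-bundle over $S^1$ is $P^2{\times}S^1$.
\item[(C)] Let $M$ be obtained from punctured closed $3$-manifolds $Q_1,\dots,Q_n$ by gluing their boundary spheres in pairs. Then $M$ is a connected sum of the $Q_i$ and of $S^2$-bundles over $S^1$, with one bundle for each edge of the gluing graph outside a maximal tree (see \cite[Chapter 3]{H}).
\end{itemize}

Let $X\subset M$ be a $2$-stratifold and $C$ a branch curve with $d$ sheets. The link in $M$ of a point of $C$ is a sphere, which $X$ divides into $d$ lunes. So a regular neighborhood of $C$ has the form
$$V_C=(D{\times}[0,1])/(x,1)\sim(h_C(x),0),$$
where $D$ is a regular $d$-gon and $X$ meets each copy of $D$ in the cone on its vertices. The homeomorphism $h_C$ preserves this cone. By Alexander's trick in each of the $d$ triangles, we may take $h_C$ to be a rotation or a reflection of $D$. We choose the $V_C$ disjoint.

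As in \cite{GGH}, the graph $G$ of $X$ has a black vertex for each branch curve $C$ and a white vertex for each component $W$ of the surface $\overline{X-\bigcup V_C}$. Each circle $s\subset \partial W\cap\partial V_C$ is an edge from $W$ to $C$.

Thicken each $W$ to an $I$-bundle $J_W$ in $\overline{M-\bigcup V_C}$, so that the $V_C$ and the $J_W$ together form a regular neighborhood of $X$. The endpoints of the fibers of $J_W$ form a double cover $\widetilde W$ of $W$. The fibers over a boundary circle $s$ form an annulus or Moebius band $J_s$ in some $\partial V_C$.

We call the components of $\overline{\partial V_C-\bigcup J_s}$ the {\it bands} of $C$. They are swept out by middle segments of the sides of $D$. Thus the edges of $G$ at $C$ correspond to the orbits of $h_C$ on the vertices of $D$, and the bands of $C$ correspond to its orbits on the sides.

\section{Structure of $M$}

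In this section and the next, $X$ is a $2$-stratifold spine of $M$. Its exterior $B$ is a ball, and $\partial B$ is the union of the bands and the surfaces $\widetilde W$. A sphere contains no Moebius band, so {\it every band is an annulus}.

The cores of the bands are disjoint circles in $\partial B$, so they bound disjoint properly embedded disks in $B$. Thicken these disks to disjoint $2$-handles $H_A=D^2{\times}I\subset B$, one for each band $A$, with $H_A\cap\partial B=\partial D^2{\times}I=A$. We call the two disks $D^2{\times}\partial I$ the {\it lids} of $H_A$.

If there are $a$ bands, the closure of the rest of $B$ consists of $a+1$ balls. The boundary of one of these balls, minus its lids, is connected, and so is a single component $F$ of some $\widetilde W$. We denote this ball by $B_F$. In particular,
\begin{equation}\tag{$*$}
\text{the surfaces $\widetilde W$ have $a+1$ components in all.}
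\end{equation}

To each vertex of $G$ we now assign a {\it piece} of $M$:
$$M_C=V_C\cup\bigcup_{A\subset\partial V_C}H_A,\qquad\qquad M_W=J_W\cup\bigcup_{F\subset\widetilde W}B_F .$$
The pieces cover $M$. They meet along disjoint closed surfaces $\Sigma_s$, one for each edge $s$ of $G$, where $\Sigma_s$ is $J_s$ together with the lids bounded by $\partial J_s$. This is a sphere if $J_s$ is an annulus and a projective plane if $J_s$ is a Moebius band. So $M$ is glued from the pieces along spheres and projective planes, and the gluing graph is $G$.

\begin{lem}\label{black} The piece $M_C$ is a punctured $S^3$ if $h_C$ is the identity, a punctured lens space if $h_C$ is any other rotation, and a punctured $P^2{\times}I$ if $h_C$ is a reflection.
\end{lem}

\begin{proof} First attach just one handle $H_A$ to $V_C$.

If $h_C$ is a rotation of order $p\geq 1$, then $V_C$ is a solid torus and $A$ runs $p$ times along it. So $V_C\cup H_A$ is a punctured $L(p,q)$ for some $q$ if $p\geq 2$, and a ball if $p=1$.

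If $h_C$ is a reflection, then the annulus $A$ meets $D$ in two disjoint arcs that are exchanged by $h_C$. Identify $D$ with $[-1,1]{\times}I$ so that these arcs are $\{\pm1\}{\times}I$ and $h_C(x,y)=(-x,y)$. Then $V_C=K{\times}I$ and $A=\partial K{\times}I$ for a Moebius band $K$. Hence $V_C\cup H_A=(K\cup D^2){\times}I=P^2{\times}I$.

In both cases the boundary now consists of spheres or projective planes. In these surfaces every two-sided circle bounds a disk, so by (A) each further handle only adds a puncture.
\end{proof}

\begin{lem}\label{white} The piece $M_W$ is a punctured $S^3$ if $\widetilde W$ has two components. It is a punctured $P^3$ or a punctured $P^2{\times}I$ if $\widetilde W$ is connected.
\end{lem}

\begin{proof} Cap each sphere $\Sigma_s\subset\partial M_W$ with a ball $D^2{\times}I$, gluing $\partial D^2{\times}I$ fiberwise to $J_s$ and $D^2{\times}\partial I$ to the two lids. Call the result $Q$. The caps extend $J_W$ to an $I$-bundle $J'$ over a connected surface $W'$, whose double cover $\widetilde W'$ is $\widetilde W$ with some lids added. Thus $Q$ is $J'$ with a ball $B_F$ glued along each component of $\widetilde W'$, and each such component is a subsurface of the sphere $\partial B_F$. Let $k$ be the number of boundary circles of $W'$. Over each of them $J'$ is a Moebius band.

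If $k=0$, then $\widetilde W'$ consists of two spheres or one. In the first case $J'=S^2{\times}I$ and $Q=S^3$. In the second $J'$ is the twisted $I$-bundle over $P^2$ and $Q=P^3$.

If $k>0$, then $\widetilde W'$ is connected and has $k$ boundary circles. Since it is planar,
$$2-k=\chi(\widetilde W')=2\chi(W')\leq 2(2-k).$$
So $k$ is even and at most $2$. Hence $k=2$ and $\chi(W')=0$, that is, $W'$ is an annulus. Then $J'=K{\times}I$ for a Moebius band $K$, and $B_F$ is a $2$-handle attached along $\widetilde W'=\partial K{\times}I$. As before, $Q=P^2{\times}I$.
\end{proof}

\section{Necessary Conditions}

It remains to put the pieces back together.

\begin{thm}\label{nec} If a closed $3$-manifold $M$ has a $2$-stratifold spine, then $M$ is a connected sum in which each summand is a lens space, an $S^2$-bundle over $S^1$, or $P^2{\times}S^1$.
\end{thm}

\begin{proof} Glue first along those $\Sigma_s$ that are projective planes. By Lemmas \ref{black} and \ref{white}, each piece involved is a punctured $P^2{\times}I$, and so has exactly two of them in its boundary. These pieces therefore close up into cycles, and by (B) each cycle is a punctured $P^2{\times}S^1$. The remaining $\Sigma_s$ are spheres. By (C), $M$ is a connected sum of manifolds of the stated kinds and copies of $S^3$.

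We must show that not all of these summands are $S^3$. If they are, then every piece is a punctured $S^3$ and $G$ is a tree. Let $G$ have $b$ black vertices, $w$ white vertices and $e$ edges, so that $b+w=e+1$. By Lemma \ref{black} every $h_C$ is the identity, so a branch curve with $d$ sheets has $d$ edges and $d$ bands. Hence $a=e\geq 3b$. By Lemma \ref{white} every $\widetilde W$ has two components, so $(*)$ gives $2w=e+1$. It follows that $2b=e+1>3b$, which is impossible.
\end{proof}

\section{Realizations of spines.}

For the converse we begin with two spines that can be written down directly.

\begin{ex}\label{lens} Lens spaces.

The space $L(p,q)$ is the quotient of a $3$-ball in which the upper boundary hemisphere is rotated through $2\pi q/p$ and then reflected onto the lower one. The image $X$ of the boundary sphere is a disk attached to a circle by a $p$-fold covering. It is $P^2$ if $p=2$, and otherwise has one branch curve, with $p$ sheets. Its complement is the open ball.
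\end{ex}

\begin{ex}\label{proj} $P^2{\times}S^1$.

Let $c\subset P^2$ be a projective line and let $t\in S^1$. Then $X=(P^2{\times}\{t\})\cup(c{\times}S^1)$ has the single branch curve $c{\times}\{t\}$, with four sheets. Its complement $(P^2-c){\times}(S^1-\{t\})$ is an open ball.
\end{ex}

\begin{prop}\label{sum} {\upshape(a)} Both $S^2$-bundles over $S^1$ have $2$-stratifold spines.

{\upshape(b)} If $M_1$ and $M_2$ have $2$-stratifold spines $X_1$ and $X_2$, then every connected sum of $M_1$ and $M_2$ has one too.
\end{prop}

\begin{proof} Let $(M',X')$ be $(S^3,S^2)$ in case (a) and $(M_1\sqcup M_2,\,X_1\sqcup X_2)$ in case (b). In both cases the exterior of $X'$ consists of two balls, one in each of the components $U_1,U_2$ of $M'-X'$.

For $i=1,2$ choose a small ball $R_i$ about a nonsingular point of $X'\cap\overline{U_i}$, meeting $X'$ in an equatorial disk, with $R_1\cap R_2=\emptyset$. Name the hemispheres $D_i^{+},D_i^-$ of $\partial R_i$ so that $\operatorname{Int}D_i^+\subset U_i$. Form $M$ by removing the interiors of the $R_i$ and identifying $\partial R_1$ with $\partial R_2$ by a homeomorphism that takes $D_1^{\pm}$ to $D_2^{\pm}$. Write $D^{\pm}$ for the two resulting disks in $M$. The homeomorphism can be chosen in either of the two isotopy classes, since we may compose it with a reflection that preserves each hemisphere. So we obtain both bundles in case (a) and every connected sum in case (b).

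Let $X\subset M$ be the union of $D^-$ and the image of $X'-\operatorname{Int}(R_1\cup R_2)$. It is a $2$-stratifold, with one new branch curve $\partial D^-$ having three sheets. Removing the $R_i$ only scoops half-balls out of the exterior of $X'$. Hence the exterior of $X\cup D^+$ in $M$ still consists of two balls, and they lie on opposite sides of $D^+$. The exterior of $X$ is obtained by joining them with a $1$-handle through $D^+$, so it is a ball.
\end{proof}

By Examples \ref{lens} and \ref{proj}, Proposition \ref{sum} and induction on the number of summands, every manifold listed in Theorem \ref{nec} has a $2$-stratifold spine. This completes the proof of the classification.

\begin{thm}[G\'omez-Larra\~naga, Gonz\'alez-Acu\~na, Heil]\label{mainthm} The closed $3$-manifolds that admit a $2$-stratifold spine are exactly the connected sums of one or more manifolds, each of which is a lens space (other than $S^3$), an $S^2$-bundle over $S^1$, or $P^2{\times}S^1$.
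\end{thm}

\end{document}
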